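\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\dd{\,\mathrm{d}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathbb{D}}
\newcommand\G{\mathbb{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\ind{\mathbf{1}}
\newcommand\ve{\varepsilon}
\newcommand\fe{f_{\mathrm{end}}}
\newcommand\gend{g_{\mathrm{end}}}
\newcommand\Poi{\mathrm{Poi}}

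\begin{document}

\title{Bootstrap Percolation in Random Graphs with General Kernels:\\ Exact Criteria and Critical Limit Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bootstrap percolation with vertex-dependent thresholds in sparse inhomogeneous random graphs. Detering and Lin identified the limit of the final fraction of infected vertices with the integral of a least fixed point, for a continuous kernel on a compact space and under a derivative condition. For every integrable kernel we give a necessary and sufficient condition for this law of large numbers to hold along all graph sequences that converge in the cut metric. For a square-integrable irreducible kernel and independent types we need no stability condition at all: the final fraction always converges in distribution, to the first fixed point on a certain chain at which an explicit Gaussian process is non-positive. If this limit is random, then it equals the least fixed point with probability exactly $1/2$. The exponent $2$ is optimal. There is a kernel in $L^q$ for all $q<2$ that satisfies the derivative condition and for which the final fraction does not even converge in distribution.
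\end{abstract}

\section{Introduction}

\textit{Bootstrap percolation} is a monotone infection process on a graph that goes back to \cite{CLR}. Every vertex carries a threshold. The vertices with threshold zero are infected at the outset, and any other vertex follows once it has as many infected neighbors as its threshold demands. On a large sparse random graph, the first question is which fraction of the vertices is eventually infected.

The answer is usually read off from a fixed point equation. This was done for random regular graphs in \cite{BP}, for the Erd\H{o}s--R\'enyi graph in \cite{JLTV}, and for rank one models in \cite{AFP} and \cite{DMP}. For models of finite rank, \cite{DMPR} enclose the final fraction between two values, given by the least fixed point and by the largest point in the connected component of the origin in the set of subsolutions. Block models with growing degrees are treated in \cite{TGL}, and threshold contagion on graphons in \cite{EPT}. Central limit theorems are known for the configuration model (\cite{ABC}) and for epidemics with finitely many types (\cite{Neal}). For the related $k$-core, \cite{Riordan} treats inhomogeneous graphs, and \cite{BCZ} treat uniformly bounded weights that converge in the cut metric. Both assume that the limit is continuous under scaling of the kernel. Gaussian probabilities at a tangency are familiar from homogeneous models, in which the final size is a one-dimensional first passage time; see \cite{ST}, \cite{JLTV}, \cite{JL} for the $k$-core, and recently \cite{Rodionov}.

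The work closest to ours is \cite{DL}, which considers the model of \cite{BJR07} with a kernel $\kappa$ of unbounded rank. Its main result, Theorem~2.9, states that the final fraction converges to $\int\hat f\dd\mu$, where $\hat f$ is the least fixed point of a non-linear operator $\Psi$. It has three hypotheses: $\kappa$ is continuous on a compact space, $\hat f$ exists (which is shown there for Lipschitz kernels), and the derivative of $\Psi$ at $\hat f$ is strictly subcritical. Remark~2.3 of that paper asks for the precise growth conditions under which unbounded kernels can be allowed.

In this paper we determine what happens without these hypotheses.
\begin{itemize}
\item For every integrable kernel, $\hat f$ exists, and so does a largest \textit{accessible} fixed point $f^*$. The law of large numbers holds for all graph sequences that converge to $\kappa$ in the cut metric if and only if $\hat f=f^*$ (Theorem~\ref{thm:general}).
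\item For $\kappa\in L^2$ and independent types, continuity under scaling of the kernel is both necessary and sufficient for the law of large numbers. Under the derivative condition there is a central limit theorem (Theorem~\ref{thm:L2}).
\item If $\kappa\in L^2$ is irreducible, the final fraction always has an explicit limit law (Theorem~\ref{thm:law}).
\item The space $L^2$ cannot be replaced by $\bigcap_{q<2}L^q$, even under the derivative condition (Theorem~\ref{thm:sharp}). This answers the question of \cite{DL} on the scale of $L^q$ spaces.
\end{itemize}
One case is only partly resolved. For a reducible kernel in $L^2$ at which the law of large numbers fails, we find the extreme limiting values but not the limit law.

The proofs use neither differential equations nor a reduction to finitely many types. They start from the representation of the process by independent uniform variables, an idea of \cite{Sellke} and \cite{ST}; see also \cite{KKT}. Accessibility is an infinite-dimensional variant of the connected component used in \cite{DMPR}.

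Section~\ref{sec:model} describes the model and states the results, and Section~\ref{sec:proofs} contains the main proofs. Section~\ref{sec:app} discusses examples, including the one that proves Theorem~\ref{thm:sharp}. Auxiliary results are proved in Appendix~\ref{sec:aux}.

\section{Model and results}\label{sec:model}

{\em Random graph model:}
For each $n$ we are given weights $a_{ij}\ge0$ with $a_{ii}=0$ and thresholds $r_i\in\N_0$, where $i,j\in[n]=\{1,\dots,n\}$. We call these data a \textit{vertex sequence}. The directed edges $i\to j$ are present independently, with probabilities $p_{ij}=\min\{1,a_{ij}/n\}$.

{\em Bootstrap percolation:}
Put $\D_{-1}=\emptyset$, and let $\D_m$ be the set of vertices $j$ with at least $r_j$ in-neighbors in $\D_{m-1}$. The final set of infected vertices is $\D=\bigcup_m\D_m$.

{\em The limit:}
Let $\cS$ be a Polish space with a Borel probability measure $\mu$. Let $\eta_k:\cS\to[0,1]$, $k\in\N_0$, be measurable with $\sum_k\eta_k=1$, and put $\nu(k,\mathrm dy)=\eta_k(y)\mu(\mathrm dy)$. Let $\kappa:\cS^2\to[0,\infty)$ be measurable and integrable with respect to $\mu\otimes\mu$. We write $\|\cdot\|_1$ for the norm of $L^1(\mu)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H=L^2(\mu)$. Functions are compared almost everywhere, and ``whp'' means with probability tending to one.

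\begin{assumption}\label{ass}
There are probability measures $\pi_n$ on $[n]\times\cS$, whose marginals are the uniform distribution and $\mu$, such that
\begin{gather}
\delta_n:=\sup_{A,B\subset[n]\times\cS}\Bigl|\int_{A\times B}\bigl(a_{ij}-\kappa(x,y)\bigr)\dd\pi_n(i,x)\dd\pi_n(j,y)\Bigr|\to0,\label{eq:cut}\\
\pi_n(\{i:r_i=k\}\times A)\to\nu(k,A)\quad\text{for all $k$ and all Borel sets $A\subset\cS$.}\label{eq:thr}
\end{gather}
\end{assumption}

Condition \eqref{eq:cut} is convergence in the cut metric, as in \cite{BJR10}. It covers the usual models.

\begin{lemma}\label{lem:models}
Let $a_{ij}=\kappa(s_i,s_j)$ for $i\neq j$, with types $s_i\in\cS$. Assumption~\ref{ass} holds in the following cases.
\begin{enumerate}
\item The empirical measure of the pairs $(r_i,s_i)$ converges weakly to $\nu$, the kernel is continuous almost everywhere, and $n^{-2}\sum_{i,j}a_{ij}\to\iint\kappa$.
\item Almost surely, if the pairs $(r_i,s_i)$ are i.i.d.\ with law $\nu$.
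\end{enumerate}
\end{lemma}

The first case contains the setting of \cite{DL}. We call the second case the \textit{sampled model}.

\subsection{Results}

{\em Related operators:}
Let $\cF$ be the set of measurable functions $f:\cS\to[0,1]$. For $\lambda\ge0$ and $f\in\cF$ put
\[
\psi(y,\lambda)=\sum_{k\ge0}\eta_k(y)\,\Pb(\Poi(\lambda)\ge k),\qquad
\Lambda f(y)=\int\kappa(x,y)f(x)\dd\mu(x),\qquad \Psi f=\psi[\Lambda f],
\]
where $\psi[g](y)=\psi(y,g(y))$. The derivative $\psi'$ in $\lambda$ takes values in $[0,1]$ and is $1$-Lipschitz in $\lambda$. The operator $\Psi$ is monotone, and it is the operator of \cite{DL}. Its derivative at $f$ is $V_f\Lambda$, where $V_f$ denotes multiplication by $\psi'[\Lambda f]$. When $V_f\Lambda$ is bounded on $H$, we write $\rho(f)$ for its spectral radius. The derivative condition of \cite{DL} implies that
\begin{equation}\label{eq:DL}
V_{\hat f}\Lambda h\le h-\ve\quad\text{for some bounded $h\ge0$ and some $\ve>0$.}
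\end{equation}

\begin{definition}\label{def:acc}
A function $f\in\cF$ is \textit{accessible} if there is a non-decreasing, $L^1$-continuous path $(\gamma_t)_{t\in[0,1]}$ in $\cF$ with $\gamma_0=0$, $\gamma_1=f$ and $\gamma_t\le\Psi\gamma_t$ for all $t$. We call $\gamma$ an \textit{access path} to $f$.
\end{definition}

\begin{lemma}[Extreme fixed points]\label{lem:fp}
The function $\hat f=\lim_m\Psi^m0$ is the least fixed point of $\Psi$, and it is accessible. There is a largest accessible function $f^*$, and it is a fixed point.
\end{lemma}

\subsubsection{Final fraction of infected vertices.}

\begin{theorem}[Integrable kernels]\label{thm:general}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item The distance from $|\D|/n$ to the set $\{\int f\dd\mu: f\text{ is an accessible fixed point}\}$ tends to zero in probability. In particular, for every $\ve>0$, whp
\[
\int\hat f\dd\mu-\ve\le|\D|/n\le\int f^*\dd\mu+\ve .
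\]
\item One can set $o(n)$ deterministically chosen thresholds to zero in such a way that $|\D|/n\to\int f^*\dd\mu$ in probability.
\end{enumerate}
Hence $|\D|/n\to\int\hat f\dd\mu$ in probability for all vertex sequences that satisfy Assumption~\ref{ass} if and only if $\hat f=f^*$.
\end{theorem}

\begin{proposition}[Spectral criterion]\label{prop:spec}
Let $\bar V(y)=\sup_{\lambda\ge\Lambda\hat f(y)}\psi'(y,\lambda)$, and suppose that $\bar V(y)\kappa(x,y)$ is square-integrable, as is the case for $\kappa\in L^2$. Then \eqref{eq:DL} implies $\rho(\hat f)<1$, and $\rho(\hat f)<1$ implies $\hat f=f^*$.
\end{proposition}

Together, these two results contain Theorem~2.9 of \cite{DL}.

\subsubsection{Square-integrable kernels.}

Let $\hat f_c$ be the least fixed point for the kernel $c\kappa$, and put $\tau(c)=\int\hat f_c\dd\mu$. The function $\tau$ is non-decreasing. It is left-continuous, because it is the supremum of the continuous functions obtained from finitely many iterations.

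\begin{theorem}[Square-integrable kernels]\label{thm:L2}
Consider the sampled model with $\kappa\in L^2(\mu\otimes\mu)$.
\begin{enumerate}
\item For every $\delta>0$ there is a $K$ such that, for large $n$ and with probability at least $1-\delta$,
\[
\tau(1-K/\sqrt n)-K/\sqrt n\le|\D|/n\le\tau(1+K/\sqrt n)+K/\sqrt n .
\]
\item For $x\in\{\tau(1),\tau(1+)\}$ and every $\ve>0$ we have $\liminf_n\Pb\bigl(\bigl||\D|/n-x\bigr|<\ve\bigr)>0$. Hence $|\D|/n$ converges in probability to a constant if and only if $\tau$ is continuous at $1$.
\item If $\Lambda\hat f>0$ almost everywhere, then $f^*=\lim_{c\downarrow1}\hat f_c$.
\item If $\rho(\hat f)<1$, then $\sqrt n\,(|\D|/n-\int\hat f\dd\mu)$ converges to a centered normal law with variance
\[
\int\chi^2\hat f\dd\mu-\Bigl(\int\chi\hat f\dd\mu\Bigr)^2,\qquad\text{where }\chi=(I-\Lambda^*V_{\hat f})^{-1}1 .
\]
\end{enumerate}
\end{theorem}

In particular, the law of large numbers holds for the kernel $c\kappa$ for all but countably many $c>0$.

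\subsubsection{The limit law.}

We call the system \textit{irreducible} if $\int\eta_0\dd\mu>0$, $\eta_0<1$ almost everywhere, $\iint\kappa>0$, and $\iint_{A\times A^c}\kappa>0$ whenever $0<\mu(A)<1$. Let $\cC$ be the set of fixed points $f\le f^*$. For an irreducible system with $\kappa\in L^2$, Lemma~\ref{lem:chain} will show that $\cC$ is compact in $L^1$ and totally ordered. It also shows that for $f\in\cC$ there is a unique $\ell_f>0$ with $\|\ell_f\|=1$ and $\Lambda^*V_f\ell_f=\rho(f)\ell_f$.

\begin{theorem}[Limit law]\label{thm:law}
Consider the sampled model for an irreducible system with $\kappa\in L^2(\mu\otimes\mu)$. There is a continuous centered Gaussian process $Z$ on $\cC$ with
\[
\Eb\,Z(f)Z(f')=\int\ell_f\ell_{f'}\min\{f,f'\}\dd\mu-\int\ell_ff\dd\mu\int\ell_{f'}f'\dd\mu .
\]
Let $\mathfrak f$ be the smallest $f\in\cC$ with $Z(f)\le0$, and let $\mathfrak f=f^*$ if there is none. Then
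\[
|\D|/n\to\int\mathfrak f\dd\mu\quad\text{in distribution.}
\]
If $\hat f\ne f^*$, then $\Pb(\mathfrak f=\hat f)=1/2$.
\end{theorem}

For instance, if $\cC=\{f_1,\dots,f_N\}$ in increasing order and $j<N$, then the process ends near $f_j$ with limiting probability $\Pb(Z(f_1)>0,\dots,Z(f_{j-1})>0,\,Z(f_j)\le0)$.

\begin{theorem}[The exponent $2$ is optimal]\label{thm:sharp}
There is an irreducible system with thresholds in $\{0,2\}$, with $\Lambda1\equiv10$, and with $\kappa\in L^q$ for all $q<2$, such that \eqref{eq:DL} holds with $h=1$ but $|\D|/n$ does not converge in distribution in the sampled model.
\end{theorem}

\begin{remark}
For symmetric weights, all results also hold for the undirected graph. The reason is that $\D$ has the same law in both graphs; see the proof of Lemma~\ref{lem:rep}.
\end{remark}

\section{Main proofs}\label{sec:proofs}

We first replace the graph by one uniform variable per vertex. Theorem~\ref{thm:general} then follows from weak compactness. For the sampled model we keep the type of a vertex hidden until the vertex is infected. This turns the process into the deterministic iteration plus an $H$-valued noise of order $n^{-1/2}$. Barrier arguments then show which fixed points this noise can cross.

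We use the following standard facts.
\begin{itemize}
\item[(F1)] (Le Cam.) A sum of independent Bernoulli variables with means $p_i$ is within total variation distance $\sum p_i^2$ of $\Poi(\sum p_i)$.
\item[(F2)] (Krein--Rutman and Jentzsch; see \citealp[Chapter~V]{Schaefer}.) If a Hilbert--Schmidt operator on $H$ has a non-negative kernel and spectral radius $\rho>0$, then $\rho$ is an eigenvalue with a non-negative eigenfunction. If the kernel is non-zero and irreducible, then $\rho>0$, and this eigenfunction is positive almost everywhere and unique up to scalars.
\item[(F3)] The spectral radius is norm-continuous on compact operators (\citealp[Chapter~IV, \S3]{Kato}).
\end{itemize}
For $g,g'\ge0$ we write $\psi[g']-\psi[g]=V(g,g')\,(g'-g)$, where $V(g,g')\in[0,1]$ is the mean of $\psi'$ between $g$ and $g'$.

\subsection{Final fraction of infected vertices}

For $E\subset[n]$, let $F_j(E)$ be the probability that $j$ has at least $r_j$ in-neighbors in $E$. By (F1),
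\begin{equation}\label{eq:lecam}
\Bigl|F_j(E)-\Pb\Bigl(\Poi\Bigl(\frac1n\sum_{i\in E}a_{ij}\Bigr)\ge r_j\Bigr)\Bigr|\le\sum_i\frac{a_{ij}}n\min\Bigl\{1,\frac{a_{ij}}n\Bigr\}.
\end{equation}
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and define the monotone map $\Gamma(E)=\{j:U_j\le F_j(E)\}$.

\begin{lemma}[Representation]\label{lem:rep}
The sequence $(\D_m)_{m\ge0}$ has the same law as $(\Gamma^{m+1}(\emptyset))_{m\ge0}$. This remains true if the thresholds are independent random variables and $F_j$ is averaged over $r_j$.
\end{lemma}

From now on we take $\D_m=\Gamma(\D_{m-1})$. For $E\subset[n]$, let $\overline E\in\cF$ be the density of $\pi_n(E\times\cdot)$ with respect to $\mu$, so that $\int\overline E\dd\mu=|E|/n$. By \eqref{eq:cut}, every measurable $u:[n]\times\cS\to[0,1]$ satisfies
\begin{equation}\label{eq:cut2}
\int\Bigl|\int\bigl(a_{ij}-\kappa(x,y)\bigr)u(i,x)\dd\pi_n(i,x)\Bigr|\dd\pi_n(j,y)\le2\delta_n .
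\end{equation}

\begin{lemma}[One step]\label{lem:step}
Under Assumption~\ref{ass}, the following holds almost surely. For all sets $E_n\subset[n]$ such that $\overline{E_n}\to f$ weakly in $H$ along a subsequence, $\overline{\Gamma(E_n)}\to\Psi f$ weakly along that subsequence.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textit{Part 1.} Fix an outcome for which Lemma~\ref{lem:step} holds. List the vertices of $\D$ in the order of their generations, and let $E_n(t)$ consist of the first $\min\{\lfloor tn\rfloor,|\D|\}$ of them, for $t\in[0,1]$. Then $E_n(t)\subset\Gamma(E_n(t))$, with equality at $t=1$. The functions $\overline{E_n(t)}$ are non-decreasing in $t$, and $\|\overline{E_n(t)}-\overline{E_n(t')}\|_1\le|t-t'|+1/n$. Therefore every subsequence has a further subsequence along which $\overline{E_n(t)}$ converges weakly for all $t$. The limit $\gamma_t$ is a non-decreasing Lipschitz path with $\gamma_0=0$. Lemma~\ref{lem:step} gives $\gamma_t\le\Psi\gamma_t$ and $\gamma_1=\Psi\gamma_1$. So $\gamma_1$ is an accessible fixed point, and $|\D|/n\to\int\gamma_1\dd\mu$ along the subsequence.

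\textit{Part 2.} Let $\gamma$ be an access path to $f^*$. For $L\in\N$ put $u_l=\gamma_{l/L}-\gamma_{(l-1)/L}$ and $\sigma=\min\{1,\max_{l\le L}\Lambda u_l\}$. We have $0\le u_l\le1$ and $\max_l\|u_l\|_1\to0$ as $L\to\infty$, and $\kappa(\cdot,y)$ is integrable for almost every $y$. Hence $\sigma\to0$ almost everywhere, and $\int\sigma\dd\mu\to0$.

Independence of Poisson increments gives $\psi(y,\lambda+d)-\psi(y,\lambda)\le\min\{1,d\}(1-\psi(y,\lambda))$. So the operator $\Psi^\sigma=\sigma+(1-\sigma)\Psi$ satisfies $\Psi^\sigma\gamma_{(l-1)/L}\ge\Psi\gamma_{l/L}\ge\gamma_{l/L}$. By induction on $l$, every fixed point of $\Psi^\sigma$ is at least $f^*$.

Now set each $r_j$ to zero independently, with probability
\[
\sigma_j=\min\Bigl\{1,\max_{l\le L}\int a_{ij}u_l(x)\dd\pi_n(i,x)\Bigr\}.
\]
By \eqref{eq:cut2}, $\int|\sigma_j-\sigma(y)|\dd\pi_n(j,y)\to0$. By Hoeffding's inequality, almost surely at most $n\int\sigma\dd\mu+o(n)$ thresholds change, and the new thresholds satisfy \eqref{eq:thr} with $\eta_k$ replaced by $(1-\sigma)\eta_k$ for $k\ge1$. Fix such a realization. Its operator is $\Psi^\sigma$, so Part~1 gives $|\D|/n\ge\int f^*\dd\mu-1/L$ whp. Finally let $L=L(n)\to\infty$ slowly enough. Then only $o(n)$ thresholds change, so Assumption~\ref{ass} holds with the original $\eta_k$, and Part~1 gives the matching upper bound.
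\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
The operator $V_{\hat f}\Lambda$ is Hilbert--Schmidt. Suppose that \eqref{eq:DL} holds and that $\rho=\rho(\hat f)>0$. Let $\ell\ge0$ be an eigenfunction of the adjoint for $\rho$. Then $(1-\rho)\langle\ell,h\rangle\ge\ve\langle\ell,1\rangle>0$, so $\rho<1$.

Next suppose that $\rho(\hat f)<1$ and $f^*\ne\hat f$. Let $\gamma$ be an access path to $f^*$, put $h_t=(\gamma_t-\hat f)_+$, and let $t_0<1$ be the last time with $h_t=0$. We have
\[
h_t\le\Psi(\hat f+h_t)-\Psi\hat f=V_t\Lambda h_t,\qquad V_t=V(\Lambda\hat f,\Lambda\hat f+\Lambda h_t)\le\bar V .
\]
As $t\downarrow t_0$, $V_t\to V_{\hat f}$ in measure, so $V_t\Lambda\to V_{\hat f}\Lambda$ in Hilbert--Schmidt norm. By (F3), $V_t\Lambda$ has spectral radius less than $1$ for some $t>t_0$. Then $h_t\le(V_t\Lambda)^mh_t\to0$ as $m\to\infty$, a contradiction.
\end{proof}

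\subsection{Square-integrable kernels}\label{sec:L2}

We now consider the sampled model with $\kappa\in L^2$, so that $\Lambda$ is compact on $H$. The case $\eta_0\equiv1$ is trivial, so we assume $2b:=1-\int\Psi1\dd\mu>0$. For $g\ge0$ put $\Phi(g)=\Lambda\psi[g]$. The map $\Phi$ is monotone, has relatively compact range, and satisfies $\Phi(g')-\Phi(g)\le\Lambda(g'-g)_+$. We run the process with the kernel $\alpha\kappa$, where $\alpha=\alpha_n\in[1/2,2]$ is deterministic and tends to $1$. All operators continue to refer to $\kappa$.

{\em The process as a noisy iteration:}
For $E\subset[n]$ define the functions
\[
g_E=\frac\alpha n\sum_{i\in E}\kappa(s_i,\cdot),\qquad F(E)(y)=\sum_k\eta_k(y)\,\Pb(N_{E,y}\ge k),
\]
where $N_{E,y}$ is a sum of independent Bernoulli variables with means $\min\{1,\alpha\kappa(s_i,y)/n\}$, $i\in E$. As in \eqref{eq:lecam},
\begin{equation}\label{eq:en}
|F(E)-\psi[g_E]|\le e_n:=\min\{1,q_n/n\},\qquad q_n=\frac4n\sum_{i\le n}\kappa(s_i,\cdot)^2 .
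\end{equation}
The $q_n$ are averages of identically distributed integrable variables, so they are uniformly integrable under $\Pb\otimes\mu$. Since $ne_n^2\le q_n\min\{1,q_n/n\}$, we get $\|e_n\|=o_p(n^{-1/2})$.

The points $X_j=(s_j,U_j)$ are i.i.d.\ with law $Q=\mu\otimes\mathrm{Leb}$. Put
\begin{gather*}
\G_n(\theta)=n^{-1/2}\sum_{j\le n}\Bigl(\theta(X_j)-\int\theta\dd Q\Bigr),\qquad R(f)=\{(y,u):u\le f(y)\},\\
v(y,u)=\kappa(y,\cdot)\in H,\qquad W_n(f)=\G_n(v\ind_{R(f)}).
\end{gather*}
Apply Lemma~\ref{lem:rep} conditionally on the types. It allows us to take $f_m=F(\D_{m-1})$ and $\D_m=\{j:X_j\in R(f_m)\}$. The functions $g_m=g_{\D_m}$ then satisfy $g_{-1}=0$ and $g_m=\alpha\Lambda f_m+\alpha n^{-1/2}W_n(f_m)$. By \eqref{eq:en},
\begin{equation}\label{eq:rec}
g_m=\alpha\Phi(g_{m-1})+\xi_m,\qquad\xi_m=\alpha n^{-1/2}\bigl(W_n(f_m)+o_p(1)\bigr),
\end{equation}
uniformly in $m$. For $m>n$ the sequences are constant, with values $\fe$, $\gend$ and $\xi_{\rm end}$. Moreover,
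\begin{equation}\label{eq:count}
|\D|/n=\int\psi[\gend]\dd\mu+n^{-1/2}\bigl(\G_n(\ind_{R(\fe)})+o_p(1)\bigr).
\end{equation}
The sets $R(f_m)$ are random, but each is determined by the points in the previous one. This is what controls the noise.

\begin{lemma}[Adapted sets]\label{lem:noise}
Let $B_1,\dots,B_M$ be disjoint random subsets of $\cS\times[0,1]$, and let $\theta_1,\dots,\theta_M$ be random functions with values in a separable Hilbert space. Suppose that $(B_m,\theta_m)$ is a measurable function of the labelled points in $B_1\cup\dots\cup B_{m-1}$. Put $\theta^m=\sum_{l\le m}\theta_l\ind_{B_l}$. Then, for $\delta,x>0$,
\[
\Pb\Bigl(\exists m:\ Q\Bigl(\bigcup_{l\le m}B_l\Bigr)\le1-b,\ \int\|\theta^m\|^2\dd Q\le\delta,\ \|\G_n(\theta^m)\|>x\Bigr)\le\frac{16\delta}{b^3x^2}.
\]
\end{lemma}

In all our applications the sets $B_m$ lie in $R(\max\{F([n]),\Psi1\})$. By \eqref{eq:en} and the law of large numbers in $H$, the measure of this set tends to $1-2b$ in probability. So the first condition in the lemma holds whp. Taking $B_m=R(f_m)\setminus R(f_{m-1})$, with $R(f_{-1})=\emptyset$, we obtain
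\begin{equation}\label{eq:tight}
\limsup_n\Pb\Bigl(\max_m\bigl(\|W_n(f_m)\|+|\G_n(\ind_{R(f_m)})|\bigr)>x\Bigr)\le C/x^2,
\end{equation}
where $C$ does not depend on the sequence $\alpha_n$. In particular, $\gend=\Phi(\gend)+o_p(1)$. By induction, $\|(\Phi^m(0)-\gend)_+\|\to0$ in probability for each $m$. Since $\Phi^m(0)\uparrow\Lambda\hat f$, it follows that
\begin{equation}\label{eq:low}
\|(\Lambda\hat f-\gend)_+\|\to0\quad\text{and}\quad\|(\Lambda\hat f-\Phi(\gend))_+\|\to0\quad\text{in probability.}
\end{equation}

\begin{lemma}[Noise at the end]\label{lem:end}
Let $\cN$ be a finite set of fixed points, and let $f^{(n)}\in\cN$ be a function of $\fe$. Suppose that $\|(\fe-f^{(n)})_+\|_1\to0$ in probability and that $\|\fe-f^{(n)}\|_1\le\delta$ whp. Let $\theta$ be $v$ or $1$, and put $\omega(\delta)=\sup\{\int_B\|\theta\|^2\dd Q:Q(B)\le\delta\}$, which tends to $0$ with $\delta$. Then
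\[
\limsup_n\Pb\bigl(\|\G_n(\theta\ind_{R(\fe)})-\G_n(\theta\ind_{R(f^{(n)})})\|>x\bigr)\le64\,\omega(\delta)/(b^3x^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
\textit{A barrier.} The supports of the iterates that converge to $\hat f_c$ do not depend on $c>0$. Hence neither do the sets $\cS_+=\{\hat f_c>0\}$ and $\cS'=\{\Lambda\hat f_c>0\}\subset\cS_+$. We have $\eta_0=0$ off $\cS_+$, and $\kappa=0$ almost everywhere on $\cS_+\times(\cS\setminus\cS')$. So almost surely no vertex with type outside $\cS_+$ is ever infected. For Parts 1--3 we may therefore replace $\kappa(x,y)$ by $\ind_{\cS_+}(x)\kappa(x,y)$. This changes neither $\D$ nor the $\hat f_c$, and it changes nothing if $\Lambda\hat f>0$ almost everywhere.

Now every $\Lambda h$ vanishes off $\cS'$, while $w:=\Lambda\hat f_{1/2}$ is positive on $\cS'$. As $\beta\downarrow0$, the $1$-Lipschitz functions $z\mapsto\|(z-w/\beta)_+\|$ tend to zero pointwise on the relatively compact set $\{2\Lambda h:\|h\|\le1\}$, and hence uniformly. So there is a $\beta\in(0,1/2]$ such that, for all $\ve>0$,
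\begin{equation}\label{eq:bar}
\|h\|\le\beta\ve\quad\Longrightarrow\quad\|(2\Lambda h-\ve w)_+\|\le\beta\ve/2 .
\end{equation}
The function $\hat g_c=c\Lambda\hat f_c$ is the increasing limit of the iterates of $c\Phi$ started at $0$. It satisfies $\hat g_c=c\Phi(\hat g_c)$ and $\psi[\hat g_c]=\hat f_c$, and $\Phi(\hat g_c)\ge w$ for $c\ge1/2$.

\textit{Part 1.} Put $\ve=K/\sqrt n$. By \eqref{eq:tight} and \eqref{eq:low} we can choose $K$, independently of the sequence $\alpha_n$, such that for large $n$ the following hold with probability at least $1-\delta$:
\[
\max_m\|\xi_m\|\le\beta\ve/4,\qquad\|(w-\Phi(\gend))_+\|\le\beta/4,\qquad\Bigl||\D|/n-\int\psi[\gend]\dd\mu\Bigr|\le\ve/2 .
\]
We work on this event. Put $h_m=(g_m-\hat g_{\alpha+\ve})_+$, so that $h_{-1}=0$. By \eqref{eq:rec},
\[
g_m-\hat g_{\alpha+\ve}=\alpha\bigl(\Phi(g_{m-1})-\Phi(\hat g_{\alpha+\ve})\bigr)-\ve\Phi(\hat g_{\alpha+\ve})+\xi_m\le2\Lambda h_{m-1}-\ve w+|\xi_m| .
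\]
Induction with \eqref{eq:bar} gives $\|h_m\|\le\beta\ve$ for all $m$. Thus
\begin{equation}\label{eq:up}
\|(\gend-\hat g_{\alpha+\ve})_+\|\le\beta\ve .
\end{equation}
For the lower bound let $z_0=0$, $z_{m+1}=(\alpha-\ve)\Phi(z_m)$ and $h_m=(z_m-\gend)_+$. Then
\begin{align*}
z_{m+1}-\gend&=(\alpha-\ve)\bigl(\Phi(z_m)-\Phi(\gend)\bigr)-\ve\Phi(\gend)-\xi_{\rm end}\\
&\le2\Lambda h_m-\ve w+\ve(w-\Phi(\gend))_++|\xi_{\rm end}| .
\end{align*}
Again $\|h_m\|\le\beta\ve$ for all $m$, so $\|(\hat g_{\alpha-\ve}-\gend)_+\|\le\beta\ve$. Since $\psi$ is monotone and $1$-Lipschitz,
\begin{equation}\label{eq:sand}
\tau(\alpha-\ve)-\ve\le|\D|/n\le\tau(\alpha+\ve)+\ve .
\end{equation}
The case $\alpha=1$ is Part~1.

\textit{Part 2.} Take $\delta=1/2$ and the corresponding $K$. By \eqref{eq:sand}, with probability at least $1/2$ the final fraction is $\tau(1)+o(1)$ if $\alpha=1-\ve$, and it is $\tau(1+)+o(1)$ if $\alpha=1+2\ve$. We transfer this to $\alpha=1$ by a change of measure in the original graph. Since $\kappa\in L^2$, whp the types satisfy $\max p_{ij}\le1/4$ and $\sum p_{ij}\le C'n$ for a constant $C'$. Given such types, the likelihood ratio of the graph with kernel $\alpha\kappa$ with respect to the graph with kernel $\kappa$ has second moment
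\[
\prod_{i\ne j}\Bigl(1+\frac{(\alpha-1)^2p_{ij}}{1-p_{ij}}\Bigr)\le e^{8K^2C'} .
\]
By the Cauchy--Schwarz inequality, both events have probability at least $\frac14e^{-8K^2C'}-o(1)$ for the kernel $\kappa$. The last sentence of Part~2 follows from this and Part~1.

\textit{Part 3.} Let $\gamma$ be an access path to $f^*$ and put $G_t=\Lambda\gamma_t$, so that $G_t\le\Phi(G_t)$. For fixed $\ve>0$, the function $h_t=(G_t-\hat g_{1+\ve})_+$ satisfies $h_t\le(\Lambda h_t-\ve w)_+$. By \eqref{eq:bar}, $\|h_t\|$ never equals $\beta\ve$. It is continuous and starts at $0$, so $\|h_1\|<\beta\ve$. Letting $\ve\to0$ gives $f^*\le\lim_{c\downarrow1}\hat f_c$. Conversely, Part~2 and Theorem~\ref{thm:general} give $\tau(1+)\le\int f^*\dd\mu$.

\textit{Part 4.} Take $\alpha=1$ and the original kernel, and put $\hat g=\Lambda\hat f$. By Proposition~\ref{prop:spec}, Theorem~\ref{thm:general} and \eqref{eq:count}, $\int\psi[\gend]\dd\mu\to\int\hat f\dd\mu$ in probability. Together with \eqref{eq:low}, this gives $\fe\to\hat f$ and $\gend\to\hat g$ in probability. By \eqref{eq:rec} and Lemma~\ref{lem:end} with $\cN=\{\hat f\}$,
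\[
\gend-\hat g=\Lambda V(\hat g,\gend)(\gend-\hat g)+n^{-1/2}\bigl(W_n(\hat f)+o_p(1)\bigr).
\]
The operator $\Lambda V(\hat g,\gend)$ converges in norm, in probability, to $\Lambda V_{\hat f}$, which has spectral radius $\rho(\hat f)<1$. Hence $\sqrt n(\gend-\hat g)=(I-\Lambda V_{\hat f})^{-1}W_n(\hat f)+o_p(1)$. Now \eqref{eq:count} and Lemma~\ref{lem:end} give
\begin{align*}
\sqrt n\Bigl(|\D|/n-\int\hat f\dd\mu\Bigr)&=\G_n(\ind_{R(\hat f)})+\bigl\langle V_{\hat f}1,(I-\Lambda V_{\hat f})^{-1}W_n(\hat f)\bigr\rangle+o_p(1)\\
&=\G_n(\chi\ind_{R(\hat f)})+o_p(1),
\end{align*}
and the classical central limit theorem finishes the proof.
\end{proof}

\subsection{The limit law}

In this subsection $\alpha=1$ and the system is irreducible. Fix an access path $\gamma$ to $f^*$. The path $G_t=\Lambda\gamma_t$ is continuous in $H$, and $G_t\le\Phi(G_t)$.

\begin{lemma}[The chain of fixed points]\label{lem:chain}
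We have $\Lambda\hat f>0$ almost everywhere, and $\cC=\{\Psi\gamma_t:G_t=\Phi(G_t)\}$. In particular, $\cC$ is compact and totally ordered. The maps $f\mapsto\rho(f)>0$ and $f\mapsto\ell_f\in H$ are well defined and continuous on $\cC$, and $\rho(f)=1$ for all $f\in\cC\setminus\{f^*\}$.
\end{lemma}

Put $T_f=\Lambda V_f$ and $\varphi_f=V_f\ell_f>0$. Then $T_f^*\varphi_f=\rho(f)\varphi_f$ and $\Lambda^*\varphi_f=\rho(f)\ell_f$. The next lemma says that a perturbation with negative $\varphi_f$-component makes a critical fixed point impassable. We will apply it twice: once to the random process, and once, with the opposite sign, to the path $G$.

\begin{lemma}[Critical barrier]\label{lem:crit}
Let $f\in\cC\setminus\{f^*\}$ and $Y\in H$ with $\langle\varphi_f,Y\rangle<0$. For every sufficiently large $C$, there are no sequences $0<\ve_n\to0$, $0\le g_n\to\Lambda f$, $Y_n\to Y$ and $h_n\ge0$ such that
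\[
h_n\le h_n':=\bigl(\Phi(g_n+h_n)-\Phi(g_n)+\ve_nY_n\bigr)_+\qquad\text{and}\qquad\|h_n\|\le C\ve_n\le\|h_n'\| .
\]
\end{lemma}

\begin{proof}
Write $T=T_f$ and $\varphi=\varphi_f$, so that $T^*\varphi=\varphi$. We first show that the set $\mathcal K=\{h\ge0:h\le(Th+Y)_+\}$ is bounded in $H$. Suppose that $h_j\in\mathcal K$ and $\|h_j\|\to\infty$. Pass to a subsequence along which $h_j/\|h_j\|\to h$ weakly. Then $Th_j/\|h_j\|\to Th$ strongly, so $0\le h\le Th$ and $\|Th\|\ge1$. Pairing with $\varphi$ gives $h=Th$, and irreducibility then gives $h>0$ almost everywhere. Hence $Th_j\to\infty$ in measure. Since $(Th_j+Y)_-\le|Y|$, it follows that $(Th_j+Y)_-\to0$ in $H$. But then
\[
\langle\varphi,h_j\rangle\le\langle\varphi,Th_j+Y\rangle+\langle\varphi,(Th_j+Y)_-\rangle=\langle\varphi,h_j\rangle+\langle\varphi,Y\rangle+o(1),
\]
a contradiction.

Now let $C>\sup_{h\in\mathcal K}\|(Th+Y)_+\|$, and suppose that the sequences exist. We have $\Phi(g_n+h_n)-\Phi(g_n)=\Lambda V(g_n,g_n+h_n)h_n$, and $\Lambda V(g_n,g_n+h_n)\to T$ in norm. Along a subsequence, $h_n/\ve_n\to h$ weakly, and then $h_n'/\ve_n\to(Th+Y)_+$ strongly. So $h\in\mathcal K$ and $\|(Th+Y)_+\|\ge C$, which contradicts the choice of $C$.
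\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
\textit{Step 1: the Gaussian process.} Let $\mathbb B$ be white noise with intensity $Q$. Put $\G(\theta)=\mathbb B(\theta)-\mathbb B(1)\int\theta\dd Q$ and $W(f)=\G(v\ind_{R(f)})$. The process $t\mapsto\mathbb B(v\ind_{R(\Psi\gamma_t)})$ is a square-integrable $H$-valued martingale, and each of its coordinates is a continuous time change of a Brownian motion. By Doob's inequality its finite-dimensional projections converge uniformly, so it has a continuous version. Hence $W$ is continuous on $\cC$. So is
\[
Z(f):=\langle\varphi_f,W(f)\rangle/\rho(f)=\G(\ell_f\ind_{R(f)}),
\]
and this process has the stated covariance.

Let $\zeta=\G(\ind_{R(f^*)})$. Then $\Eb\,Z(f)\zeta=(1-\int f^*\dd\mu)\int\ell_ff\dd\mu>0$. So we can write $Z(f)=Z'(f)+c(f)\zeta$, where $c$ is continuous and positive and $Z'$ is independent of $\zeta$. Given $Z'$, the minimum of $Z$ over a compact set is strictly increasing in $\zeta$. Therefore
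\begin{equation}\label{eq:atom}
\Pb\bigl(\min\nolimits_{\cC'}Z=0\bigr)=0\quad\text{for every non-empty compact }\cC'\subset\cC .
\end{equation}
In particular, $Z(\hat f)$ is non-degenerate, which gives the last claim of the theorem.

\textit{Step 2: subsequential limits.} By \eqref{eq:up} and Part~3 of Theorem~\ref{thm:L2}, $\|(\gend-\Lambda f^*)_+\|\to0$ in probability. Also, $\gend=\Phi(\gend)+o_p(1)$, and $\Phi$ is continuous with relatively compact range. Hence the distance from $\gend$ to $\Lambda\cC$ tends to zero in probability. By \eqref{eq:en} there are numbers $d_n\to0$ such that whp $\fe$ is within $L^1$-distance $d_n$ of $\cC$.

For $j\in\N$, let $\cN_j$ consist of the largest elements of the non-empty sets $\{f\in\cC:\int f\dd\mu\le l/j\}$, $l\le j$. Every $f\in\cC$ has an element of $\cN_j$ above it within distance $1/j$. So $\cC_0=\bigcup_j\cN_j$ is countable and dense in $\cC$. Let $f^{(n,j)}$ be the smallest $f\in\cN_j$ with $\|(\fe-f)_+\|_1\le d_n$, or $f^*$ if there is none. Then whp $\|\fe-f^{(n,j)}\|_1\le2/j$. Put $M_n=\sqrt n(\gend-\Phi(\gend))$. By \eqref{eq:rec} and Lemma~\ref{lem:end},
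\begin{equation}\label{eq:M}
\lim_{j\to\infty}\limsup_{n\to\infty}\Pb\bigl(\|M_n-W_n(f^{(n,j)})\|>x\bigr)=0\quad\text{for all }x>0 .
\end{equation}
By the central limit theorem in $H$, $(W_n(f))_{f\in\cC_0}$ converges in distribution to $(W(f))_{f\in\cC_0}$. So the family consisting of $\gend$, $M_n$, the $f^{(n,j)}$ and the $W_n(f)$, $f\in\cC_0$, is tight.

Pass to a subsequence along which this family converges in distribution. Append the countably many error terms $\Delta_n$ defined in Step~4, which tend to zero in probability. By Skorokhod's theorem, we may realize the samples for different $n$ on one probability space so that all these variables converge almost surely. Then $\gend\to\Lambda f_\infty$ for a random $f_\infty\in\cC$, and $|\D|/n\to\int f_\infty\dd\mu$ in probability by \eqref{eq:count}. By \eqref{eq:M} and the continuity of $W$, the limit of $M_n$ is $W(f_\infty)$. It remains to show that $f_\infty=\mathfrak f$ almost surely.

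\textit{Step 3: if $f_\infty\neq f^*$, then $Z(f_\infty)\le0$.} Suppose that $f_\infty\ne f^*$ and $Z(f_\infty)>0$. Take $C$ as in Lemma~\ref{lem:crit} for $f=f_\infty$ and $Y=-W(f_\infty)$. The norm of $(G_t-\gend)_+$ is continuous in $t$. It vanishes at $t=0$, and at $t=1$ it has a positive limit as $n\to\infty$. So for large $n$ there is a $t$ at which $h_n=(G_t-\gend)_+$ has norm $C/\sqrt n$. Since $G_t\le\Phi(G_t)$ and $\gend=\Phi(\gend)+n^{-1/2}M_n$,
\[
h_n\le\bigl(\Phi(\gend+h_n)-\Phi(\gend)-n^{-1/2}M_n\bigr)_+ .
\]
This contradicts Lemma~\ref{lem:crit}.

\textit{Step 4: if $f\in\cC\setminus\{f^*\}$ and $Z(f)<0$, then $f_\infty\le f$.} By continuity it suffices to treat $f\in\cC_0\setminus\{f^*\}$. Put $g=\Lambda f$. We use a dominating process in which all points of $R(f)$ are infected from the start:
\[
\tilde f_0=f,\qquad\tilde\D_m=\{j:X_j\in R(\tilde f_m)\},\qquad\tilde f_{m+1}=\max\{f,F(\tilde\D_m)\}.
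\]
These sequences are non-decreasing, and $\D_m\subset\tilde\D_m$. Put $h_m=(g_{\tilde\D_m}-g)_+$ and $h_{-1}=0$. By \eqref{eq:en}, $f\le\tilde f_m\le\psi[g+h_{m-1}]+e_n$. Since $g_{\tilde\D_m}=\Lambda\tilde f_m+n^{-1/2}W_n(\tilde f_m)$,
\[
h_{m-1}\le h_m\le\bigl(\Phi(g+h_{m-1})-\Phi(g)+\Lambda e_n+n^{-1/2}W_n(\tilde f_m)\bigr)_+ .
\]
For $C\in\N$, let $m_C$ be the first $m$ with $\|h_m\|\ge C/\sqrt n$. If $m_C$ is finite, put
\[
\Delta_n=\sqrt n\,\Lambda e_n+W_n(\tilde f_{m_C})-W_n(f),
\]
and otherwise put $\Delta_n=0$. If $m_C$ is finite, then $\|\tilde f_{m_C}-f\|_1\le C/\sqrt n+\|e_n\|$. Apply Lemma~\ref{lem:noise} to the sets $R(f),\,R(\tilde f_1)\setminus R(f),\dots$, with integrand $0$ on the first set and $v$ on the others. It shows that $\Delta_n\to0$ in probability, for each pair $(f,C)$.

Now fix an outcome with $Z(f)<0$, and take $C$ as in Lemma~\ref{lem:crit} for $Y=W(f)$. If $m_C$ were finite for infinitely many $n$, then $h_{m_C-1}$ would contradict that lemma, with $g_n=g$, $\ve_n=n^{-1/2}$ and $Y_n=W_n(f)+\Delta_n$. So $\|(\gend-g)_+\|\le C/\sqrt n$ for large $n$, and hence $f_\infty\le f$.

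\textit{Step 5: conclusion.} Step~3 gives $f_\infty\ge\mathfrak f$. If $f_\infty\ne\mathfrak f$, choose a rational $q$ with $\int\mathfrak f\dd\mu\le q<\int f_\infty\dd\mu$. By Step~4, $Z\ge0$ on $\cC'=\{f\in\cC:\int f\dd\mu\le q\}$, while $Z(\mathfrak f)\le0$. So the minimum of $Z$ on $\cC'$ is zero. By \eqref{eq:atom}, this has probability zero.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Two critical systems}

Let $\kappa\equiv c$, $\eta_0=p$ and $\eta_2=1-p$. The fixed points are the constants $x$ with $x=1-(1-p)(1+cx)e^{-cx}$. The right-hand side is strictly convex for $cx<1$ and strictly concave for $cx>1$.

For $c=3$ and $1-p=e/3$, the only fixed point is $1/3$, and $\rho(\hat f)=1$. Condition \eqref{eq:DL} fails, but Theorem~\ref{thm:general} still gives $|\D|/n\to1/3$ for every vertex sequence with this limit.

For $c=7/2$ and $1-p=4\sqrt e/7$, there is a tangency at $\hat f=1/7$ and exactly one further fixed point, $f^*\approx0.76$. In the sampled model, each of the two is the limit with probability $1/2$.

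\subsection{An unbounded kernel}

The simulations in \cite{DL} include the kernel
\[
\kappa(x,y)=\frac{x+y}{2\max\{1-x,1-y\}}
\]
on $[0,1]$ with Lebesgue measure, with $\eta_0=1/10$ and $\eta_2=9/10$. This kernel is integrable but not square-integrable. Integration gives $\Lambda\hat f(y)\ge\frac1{10}\Lambda1(y)\ge-\frac1{20}\log(1-y)$. Since $\lambda e^{-\lambda}\le e^{-\lambda/2}$, we get $\bar V(y)\le(1-y)^{1/40}$. Moreover, $\int\kappa(x,y)^2\dd x\le2/(1-y)$. So $\bar V\kappa\in L^2$, and by Proposition~\ref{prop:spec} the derivative condition is sufficient for this kernel.

\subsection{A cascade that starts on a microscopic scale}

In the next example two vertices of a rare type can trigger a macroscopic outbreak.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\cS=\{1,2,\dots\}$, and let $\mu_k=\mu(\{k\})$ be proportional to $2^{-k^2}$. Put $\eta_0=p=10^{-3}$, $\eta_2=1-p$ and
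\[
\kappa(x,y)=1+\frac9{\mu_x}\ind_{\{x=y+1\}} .
\]
The system is irreducible, and $\Lambda1\equiv10$. We have $\kappa\in L^q$ for $q<2$, because $\sum_k\mu_{k+1}^{1-q}\mu_k<\infty$. Since $\Psi(2p)\le p+(20p)^2/2\le2p$, we have $\hat f\le2p$. So $V_{\hat f}\le20p$ and $V_{\hat f}\Lambda1\le1/5$, which gives \eqref{eq:DL}. We use the representation $\Gamma(E)=\{j:U_j\le F(E)(s_j)\}$ of Section~\ref{sec:L2}, which is valid for every kernel, and we let $l\to\infty$.

First take $n=\lceil2^l/\mu_l\rceil$. Whp no vertex has a type larger than $l$. Let $E=\{j:U_j\le2p\}$. We have $n\mu_k\ge2^l$ for $k\le l$. So by Chebyshev's inequality and a union bound, whp $E$ contains at most $3pn\mu_k$ vertices of each type $k\le l$. Then $g_E\le30p$, and $F(E)\le p+(30p)^2/2\le2p$. Thus $\Gamma(E)\subset E$, so $\D\subset E$ and $|\D|/n\le3p$ whp.

Now take $n=\lceil1/\mu_l\rceil$. With probability tending to $\Pb(\Poi(p)\ge2)>0$, there are two vertices of type $l$ with $U_j\le p$, and these are infected. Edges from type $l$ to type $l-1$ have probability one, so on this event all vertices of type $l-1$ are infected. We have $n\mu_k\ge2^{2l-1}$ for $k<l$. So whp, for each $k<l$, at least $n\mu_k/2$ vertices of type $k$ have $U_j\le0.6$.

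Suppose that at least $n\mu_k/2$ vertices of some type $k$ with $1<k<l$ are infected. Then $N_{\D,k-1}$ has mean $\lambda\ge4.5$ and variance at most $\lambda$. So it is at most $1$ with probability at most $\lambda/(\lambda-1)^2<0.4$. Hence $F(\D)(k-1)\ge0.6$, and at least $n\mu_{k-1}/2$ vertices of type $k-1$ are infected. By downward induction, $|\D|/n\ge\frac12\sum_{k<l}\mu_k\ge0.4$ with probability bounded away from zero.

The two subsequences cannot have the same limit law.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:models}]
In both cases the empirical measure of the pairs $(r_i,s_i)$ converges weakly to $\nu$, almost surely in case~2. So there are couplings $\pi_n$ under which the distance between $s_i$ and $x$ tends to zero in probability. This gives \eqref{eq:thr} with a bounded continuous function in place of $\ind_A$, and such functions are dense in $L^1(\mu)$.

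In case~1, $a_{ij}-\kappa(x,y)\to0$ in $\pi_n\otimes\pi_n$-probability. Its negative part is dominated by $\kappa$, and its integral tends to zero. So it tends to zero in $L^1$, which implies \eqref{eq:cut}. In case~2, choose bounded continuous kernels $\kappa_l\to\kappa$ in $L^1$. Case~1 applies to each $\kappa_l$. By the strong law for $U$-statistics, $n^{-2}\sum_{i\ne j}|\kappa-\kappa_l|(s_i,s_j)\to\iint|\kappa-\kappa_l|$ almost surely. Now let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fp}]
By monotone convergence, $\Psi$ commutes with increasing limits. So $\hat f$ is a fixed point, and by induction every fixed point dominates every $\Psi^m0$.

If $f$ is accessible, then so is $\Psi f$: append the segment from $f$ to $\Psi f$, on which every function $f'$ satisfies $f'\le\Psi f\le\Psi f'$. If $f_1,f_2,\dots$ are accessible with paths $\gamma^1,\gamma^2,\dots$, then so is $\sup_mf_m$. To see this, concatenate the paths $t\mapsto\max\{f_1,\dots,f_{m-1},\gamma^m_t\}$ on time intervals of length $2^{-m}$, and note that the inequality $f\le\Psi f$ is preserved under countable suprema.

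It follows that $\hat f$ is accessible, and that some accessible $f^*$ maximizes the integral. This $f^*$ dominates every accessible function. In particular it dominates $\Psi f^*$, so $f^*=\Psi f^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Fix times $t_j\in\N_0\cup\{\infty\}$, and put $E_m=\{j:t_j\le m\}$ and $E_\infty=\bigcup_{m<\infty}E_m$. By induction, $\D_m=E_m$ for all $m$ if and only if the following event $A_j$ occurs for every $j$: the first $m\ge0$ for which $j$ has at least $r_j$ in-neighbors in $E_{m-1}$ is $t_j$.

The event $A_j$ depends only on $r_j$ and on the edges $i\to j$ with $t_i<t_j$. So these events are independent, and this is also true in the undirected graph. The probability of $A_j$ is $F_j(E_{t_j-1})-F_j(E_{t_j-2})$, where the second term is omitted if $t_j=0$. For $t_j=\infty$ it is $1-F_j(E_\infty)$. The corresponding events for the iterates of $\Gamma$ are independent and have the same probabilities. Only the values $F_j(E)$ with $j\notin E$ enter.
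\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We first show that the average over $j$ of the right-hand side of \eqref{eq:lecam} tends to zero; compare \cite{BJR10}. By \eqref{eq:cut}, $n^{-2}\sum a_{ij}\le C$ for some $C$. Call a pair $(i,j)$ heavy if $a_{ij}>\ve n$. There are at most $Cn/\ve$ heavy pairs. Put $b_n=n^{-2}\sum_{\rm heavy}a_{ij}$. The average in question is at most $C\ve+b_n$, so it suffices to show that $b_n\to0$.

Let $A$ contain each vertex independently with probability $\vartheta$, and let $B$ be the set of all $j$ such that $(i,j)$ is heavy for some $i\in A$. Then $\Eb|B|\le\vartheta Cn/\ve$, and so $\Eb|A||B|/n^2\le\vartheta^2C/\ve+n^{-1/2}$. For every $K>0$, \eqref{eq:cut} gives
\[
\vartheta b_n\le\Eb\,n^{-2}\sum_{A\times B}a_{ij}\le\delta_n+K\bigl(\vartheta^2C/\ve+n^{-1/2}\bigr)+\vartheta\iint(\kappa-K)_+ .
\]
Divide by $\vartheta$, and let $n\to\infty$, then $\vartheta\to0$, then $K\to\infty$. This gives $b_n\to0$.

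Next, fix a countable algebra that generates the Borel sets. Let $A$ belong to it, and let $u$ be a simple function on it with rational values. The quantity $\pi_n\{(j,y):r_j=k,\,y\in A,\,U_j\le u(y)\}$ is a sum of $n$ independent terms in $[0,1/n]$. By Hoeffding's inequality and \eqref{eq:thr}, it converges almost surely to $\int_A\eta_k\max\{0,\min\{1,u\}\}\dd\mu$. Fix an outcome for which this holds for all $k$, $A$ and $u$.

Suppose that $\overline{E_n}\to f$ weakly. These functions are uniformly bounded, and $\kappa(\cdot,y)$ is integrable for almost every $y$. So $\Lambda\overline{E_n}\to\Lambda f$ almost everywhere and in $L^1$. Put $u_k=\Pb(\Poi(\Lambda f)\ge k)$. By \eqref{eq:lecam}, \eqref{eq:cut2} and the first part of this proof, $\int|F_j(E_n)-u_{r_j}(y)|\dd\pi_n(j,y)\to0$. Given $k$ and a rational $\ve>0$, there is therefore a simple function $u$ as above with $\|u-u_k\|_1\le\ve$ and the following property: for large $n$, on $\{r_j=k\}$ we have $u(y)-\ve\le F_j(E_n)\le u(y)+\ve$ outside a set of $\pi_n$-measure at most $\ve$. Letting $\ve\to0$, we obtain
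\[
\pi_n\{(j,y):r_j=k,\ y\in A,\ j\in\Gamma(E_n)\}\to\int_A\eta_ku_k\dd\mu .
\]
We may sum over $k$, because the thresholds are tight by \eqref{eq:thr}. This gives $\int_A\overline{\Gamma(E_n)}\dd\mu\to\int_A\Psi f\dd\mu$ for all $A$ in the algebra, and hence weak convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Whether the first two conditions hold at step $m$ is known before $B_m$ is inspected. Replacing the sets by $\emptyset$ from the first failure on, we may assume that both conditions always hold.

Let $q_m=1-Q(B_1\cup\dots\cup B_m)\ge b$, let $N_m$ be the number of points outside $B_1\cup\dots\cup B_m$, and put $L_m=N_m/q_m$. By induction, given the labelled points in this union, the other $N_m$ points are i.i.d.\ with law $Q$ conditioned on its complement. Hence $L$ is a martingale with $L_0=n$, and its $m$-th increment has conditional variance
\[
\frac{N_{m-1}Q(B_m)}{q_{m-1}^2q_m}\le\frac{nQ(B_m)}{b^3}.
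\]
By Doob's inequality, $\Eb\max_m(L_m-n)^2\le4n/b^3$. Now write
\[
\sqrt n\,\G_n(\theta^m)=\sum_{l\le m}\Bigl(\sum_j(\theta_l\ind_{B_l})(X_j)-L_{l-1}\int_{B_l}\theta_l\dd Q\Bigr)+\sum_{l\le m}(L_{l-1}-n)\int_{B_l}\theta_l\dd Q .
\]
The first sum is a martingale whose increments have conditional second moments at most $(n/b)\int_{B_l}\|\theta_l\|^2\dd Q$. So its maximal squared norm has expectation at most $4n\delta/b$. The second sum has norm at most $\sqrt\delta\max_l|L_l-n|$. Thus $\Eb\max_m\|\G_n(\theta^m)\|^2\le16\delta/b^3$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
The difference equals $\G_n(\theta\ind_{R(\fe)\setminus R(f^{(n)})})-\G_n(\theta\ind_{R(f^{(n)})\setminus R(\fe)})$. For each fixed $f\in\cN$, apply Lemma~\ref{lem:noise} to the sets $R(f_m)\setminus R(f_{m-1})$ with integrand $\theta\ind_{R(f)^c}$. For every $\delta'>0$, this shows that the first term exceeds $x/2$ in norm with probability at most $64|\cN|\,\omega(\delta')/(b^3x^2)+o(1)$. So this probability tends to zero.

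For the second term, use the same sets with integrand $0$, followed by the set $R(f^{(n)})\setminus R(\fe)$ with integrand $\theta$. This last set is determined by the points in $R(\fe)$, so Lemma~\ref{lem:noise} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The set $A=\{\hat f>0\}$ has positive measure, and $\Lambda\hat f=0$ on $A^c$. So $\kappa=0$ almost everywhere on $A\times A^c$, and $\mu(A)=1$ by irreducibility. The set $\{\Lambda1=0\}$ is null, again by irreducibility. Hence $\Lambda\hat f>0$ almost everywhere. Since $\eta_0<1$, we have $\psi'(y,\lambda)>0$ for $\lambda>0$. So $V_f>0$ for every fixed point $f$, and (F2) defines $\ell_f$ and gives $\rho(f)>0$.

The operator $\Lambda^*V_f$ is norm-continuous in $f$, so $\rho$ is continuous by (F3). If $f_j\to f$, then the functions $\ell_{f_j}=\Lambda^*V_{f_j}\ell_{f_j}/\rho(f_j)$ form a relatively compact sequence. Every limit point is a non-negative normalized eigenfunction of $\Lambda^*V_f$ for $\rho(f)$, and so it equals $\ell_f$.

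If $G_t=\Phi(G_t)$, then $\Psi\gamma_t=\psi[G_t]$ belongs to $\cC$, and $t=1$ gives $f^*$. Conversely, let $f\in\cC\setminus\{f^*\}$ and $g=\Lambda f$. Then $G_1\not\le g$, so $t_0=\max\{t:G_t\le g\}<1$. For $t>t_0$, the function $h_t=(G_t-g)_+$ is non-zero and satisfies $h_t\le\Lambda V(g,g+h_t)h_t$. Let $h$ be a weak limit of $h_t/\|h_t\|$ along a sequence $t\downarrow t_0$. By compactness, $0\le h\le T_fh$ and $\|T_fh\|\ge1$. So $h\neq0$, and pairing with $\varphi_f$ gives $\rho(f)\ge1$.

Let $B=\{G_{t_0}<g\}$. Since $\mu(B\cap\{h_t>0\})\to0$, we have $h=0$ on $B$, and so $\mu(B)<1$. On $B^c$ we have
\[
0=g-G_{t_0}\ge\Lambda\bigl(\psi[g]-\psi[G_{t_0}]\bigr),
\]
and $\psi[g]-\psi[G_{t_0}]$ is non-negative, and positive on $B$. So $\kappa=0$ almost everywhere on $B\times B^c$, which forces $\mu(B)=0$. Thus $G_{t_0}=g$ and $f=\Psi\gamma_{t_0}$. This proves the description of $\cC$. Compactness and the total order follow, because $t\mapsto\Psi\gamma_t$ is continuous and non-decreasing.

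Finally, let $t_1>0$ be the first time with $G_t=g$. For $t<t_1$, the function $h=g-G_t$ is non-negative and non-zero, and $h\ge\Lambda V(G_t,g)h$. This operator is irreducible, because $V(G_t,g)>0$. Pairing with the positive eigenfunction of its adjoint shows that its spectral radius is at most $1$. Letting $t\uparrow t_1$ and using (F3), we obtain $\rho(f)\le1$.
\end{proof}

\end{document}
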